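\documentclass[12pt]{amsart}

\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\hb}{\mathsf{b}}
\newcommand{\hB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\Cc}{C_c^{\infty}}
\newcommand{\g}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
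\newcommand{\wPsi}{\widetilde{\Psi}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Bivariant Chern Character and Fixed Points]{Bivariant Chern Character and the Fixed Point Formula for \'Etale Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an \'etale groupoid act, not necessarily properly, on a submersion $P\to B$, preserving a metric along the fibers. We compute the bivariant Chern character of an invariant elliptic family on the whole of periodic cyclic homology. The answer is a fixed point formula of Atiyah--Segal--Singer type. Isotropy elements may have infinite order, and fixed point sets may be singular and may jump from fiber to fiber. The part of the formula supported at the units is Gorokhovsky's longitudinal index theorem.
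\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An elliptic family invariant under an \'etale groupoid $G$ has a bivariant Chern character in the sense of V.~Nistor \cite{ni91,ni93}. It is a map between the periodic cyclic homologies of two convolution algebras. These homologies are concentrated on the \emph{loops}, the arrows whose source and range coincide \cite{bn,cr}. For Dirac-type families A.~Gorokhovsky \cite{gor} computed the part of the character which lives on the unit loops. Its transpose takes Connes' cocycle $\Phi(c)$ \cite{cn94}, $c\in H^*_\tau(B_G)$, to a constant multiple of $\Phi(\widehat A_G(TP/B)\Ch_G(\cE/\cS)\pi^*c)$. In this paper we compute the entire character.

The setting is as follows. All manifolds are Hausdorff and second countable. An \'etale groupoid $G$ with unit space $B$ acts on the left on a submersion $\pi:P\to B$ with fibers of dimension $n\ge1$, and preserves a metric on $T=TP/B$. We write $M$ for the total space of $T^*$. The Levi-Civita connection identifies $TM/B$ with the pull-back of $T\oplus T^*=T\otimes\Cb$, where $(x,\xi)=x+i\xi$. So $M$ has an invariant vertical metric as well. An invariant elliptic family $D$ on $\cE=\cE^+\oplus\cE^-$ has a character
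\[
\Ch(D):HP_*(\Cc(P)\rtimes G)\to HP_*(\Cc(G)),
\]
whose definition is recalled in \ref{analytic}. For $Q=P$ or $Q=M$ put
\[
X=\{\g\in G\mid r(\g)=s(\g)\},\qquad Y=\{(\g,q)\in X\times_BQ\mid \g q=q\}.
\]
One expects $\Ch(D)$ to be an integral along the fibers of $Y\to X$. But $X$ is locally the fixed set of an arbitrary diffeomorphism, and over loops of infinite order the fibers of $Y$ can change dimension or disappear. Two constructions are needed to state the formula.

The first is the integral. Call an orthogonal transformation $\ka$ of a Euclidean space $V$ \emph{$m$-admissible} if $-1$ is not an eigenvalue of $\ka^m$. In that case put $a(\ka)=\frac1m\log\ka^m$, with the principal logarithm, and let $V'_\ka$ be the fixed space of $\ka e^{-a(\ka)}$. This is the spectral subspace for the eigenvalues $e^{i\vt}$ with $|\vt|<\pi/m$. Its orientation line is denoted by $o$. Let $Y_m\subset Y$ be the open set where the vertical differential of $\g$ is $m$-admissible. We realize $Y_m$ as the zero set of a flow on a \emph{smooth} family $W_m\to X$, made of helices in the fibers of $Q$. The group $HP_*(\Cc(Q)\rtimes G)$ is the homology of a sheaf $\cC_Q$ on $Y$. Theorem \ref{iso} shows that periodic cyclic homology distinguishes neither $Y_m$ from $W_m$, nor smooth functions along the fibers from constants. Ordinary integration over the fibers of $W_m$ therefore gives a map
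\[
\int_m:HP_*(Y_m;o\otimes\cC_Q)\to HP_*(\Cc(G)).
\]
No elliptic operator enters its definition.

The second is the characteristic class. Given an equivariant principal bundle with compact group $K$, a smooth class function on $K$ acts on cyclic homology by evaluation on holonomies, see \ref{holonomy}. For $K$ acting on $V$, let $K_m$ be the set of $m$-admissible elements. If $V'_\ka$ is a sum of oriented planes on which $\ka$ rotates by angles $\vt_j\in(-\pi/m,\pi/m)$, put $\Eul_m(\ka)=\prod i\vt_j$. This is an element of $o\otimes\Cb$. For $K=U(n)$ and $V=\Cb^n$ set
\begin{equation}\label{td}
\Td_m(\ka)=\frac{\Eul_m(\ka)}{\det_\Cb(1-\ka)}
=\prod_{|\vt_j|<\pi/m}\frac{i\vt_j}{e^{i\vt_j}-1}\prod_{|\vt_j|>\pi/m}\frac1{1-e^{i\vt_j}}.
\end{equation}
Here $e^{i\vt_j}$, $|\vt_j|\le\pi$, are the eigenvalues, and $V'_\ka$ is oriented by $\sum d\xi_j\wedge dx_j$.

Suppose next that $T$ is invariantly oriented, $n$ is even, and $\cE$ is an equivariant graded Hermitian Clifford module. The structure group of $(T,\cE)$ is then a connected group $K_\cE$, a quotient of $\mathrm{Spin}(n)\times U(r_+)\times U(r_-)$. For $K=K_\cE$ and $V=\Rb^n$ set
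\begin{equation}\label{as}
\begin{split}
\AS_m(\ka)&=\frac{\Eul_m(\ka)\Str(\ka|\cE)}{\det_\Rb(1-\ka)}\\
&=\prod_{|\vt_j|<\pi/m}\frac{\vt_j/2}{\sin(\vt_j/2)}\prod_{|\vt_j|>\pi/m}\frac1{2i\sin(\vt_j/2)}\ \Str(\ka|\cE/\cS).
\end{split}
\end{equation}
The product expressions show that both functions are smooth on $K_m$.

Finally choose a finite partition of unity $\{\phi_m\}$ on $U(n)$ by smooth class functions, with $\phi_m$ supported in $U(n)_m$. The values $m=1,2,4,\dots,2^n$ suffice, since an eigenvalue satisfies $\lambda^{2^j}=-1$ for at most one $j$. We pull the $\phi_m$ back to $K_\cE$.

\begin{thm}\label{mainthm}
a) For every invariant elliptic family $D$, with principal symbol $\sigma_D$, and every $\alpha\in HP_*(\Cc(P)\rtimes G)$,
\[
\Ch(D)\,\alpha=\sum_m\int_m\phi_m\Td_m\,\ch(\sigma_D)\,\alpha ,
\]
where the integrals are those of $M\to B$.

\noindent b) If the fibers are complete, invariantly oriented and of even dimension, and $D$ is of Dirac type, then the following diagram, formed for $P\to B$, commutes:
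\[
\xymatrix@C=4.5em{
HP_*(\Cc(P)\rtimes G)\ar[r]^-{(\phi_m\AS_m)}\ar[dr]_{\Ch(D)}&\bigoplus_mHP_*(Y_m;o\otimes\cC_P)\ar[d]^{\sum\int_m}\\
&HP_*(\Cc(G))}
\]
The transposed statements hold in periodic cyclic cohomology.
\end{thm}

On loops which act with finite order the formula takes the classical Atiyah--Segal--Singer form, and on the units it is the main theorem of \cite{gor}. We check this in \ref{finite}. To see the role of $W_m$, let the generator of $\Zb$ act on $\Rb\times S^2\to\Rb$ by rotating the fiber over $b$ through the angle $b$. At $b=0$ the fixed set jumps from two points to the sphere, whereas $W_1$ contains the whole sphere, with the rotation flow, for all small $b$.

Loops of infinite order do contribute. Let $\Gamma$ be a central extension of a group by $\Zb=\langle z\rangle$ whose class in rational cohomology is not nilpotent, see \cite{bur}. Let $F$ be a finite group of symmetries of $D$ on a closed manifold $P$, and let $G=\Gamma\times F$ act through $F$. The component of $HP^*(\Cb G)$ at $(z,f)$ is nonzero \cite{bur}. On it, the composite of $\Ch(D)$ with $\Cb G\to C^\infty(P)\rtimes G$ is multiplication by the Lefschetz number of $f$.

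Besides \cite{gor}, the closest work is that of D.~Perrot, who allows Lie groupoids and needs no invariant metric. He expresses the connecting map of the pseudodifferential extension by a zeta-function residue, on classes localized at a submanifold of loops whose fixed points are nondegenerate and vary smoothly \cite{pe14}. At the units he evaluates the residue in characteristic classes \cite{pe16}. For proper actions of discrete groups, where only elements of finite order have fixed points, delocalized formulas are proved in \cite{cww,ppst}; see also \cite{pe04}. Heat kernel computations of equivariant Dirac cocycles, for a single manifold and for a compact group acting on a fibration, are in \cite{pw,wa}. The components of infinite order of cyclic homology itself are described geometrically in \cite{cr,po} under regularity assumptions on the fixed sets. We know of no earlier formula for $\Ch(D)$ on all of these components, or for singular or jumping fixed sets. We do keep two hypotheses of \cite{gor}: the groupoid is \'etale and the vertical metric is invariant.

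Our proof uses no heat kernels. We construct $\int_m$ with coefficients in a family of algebras, naturally in that family. It then commutes with the analytic index, which is a difference of two homomorphisms. Applying both maps to the Bott class of the diagonal reduces the theorem to a computation for a compact group acting on a vector space. This use of the diagonal is modelled on Kasparov's duality \cite{kas}. The space $W_m$ is a finite-dimensional substitute for the loop space of Atiyah and Witten \cite{at}, and the integrands are those of the Kirillov formula of Berline and Vergne \cite[Ch.~8]{bgv}. The iterated integrals in the proof of Theorem \ref{iso} come from \cite{gjp,bg}, and the action of class functions is familiar from \cite{bg}.

Section \ref{cyclic} sets up the homological language. In Section \ref{construction} we construct $\int_m$, and in Section \ref{linear} we compute it for vector bundles. Theorem \ref{mainthm} is proved in Section \ref{index}.

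\section{Cyclic sheaves on the space of loops}\label{cyclic}

In \ref{sheaves} and \ref{algebras} we recall how the cyclic homology of a cross-product is expressed by sheaves on $X$. In \ref{holonomy} we define the action of class functions, and in \ref{vanishing} we prove two vanishing lemmas.

\subsection{}\label{sheaves}
The groupoid acts on $X$ by conjugation. A $G$-space over $X$ has a tautological automorphism $\theta$, which over $\g$ is the action of $\g$. On $G$-sheaves we let it act by pull-back and write $\theta^*$.

Let $\Lambda_\infty$ be the category with objects $[k]$, $k\ge0$, whose morphisms $[j]\to[k]$ are the nondecreasing maps $f:\Zb\to\Zb$ with $f(i+j+1)=f(i)+k+1$. A paracyclic object is a covariant functor on $\Lambda_\infty$. The maps with $f(0)=0$ give its simplicial operators, and $i\mapsto i+k+1$ is called the \emph{shift}. If $g$ is an automorphism of a space $Z$, put
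\[
Z^{[k]}=\{(z_i)_{i\in\Zb}\mid z_{i+k+1}=gz_i\}\cong Z^{k+1}.
\]
This is contravariant in $[k]$, and functions on it form the $g$-twisted Hochschild complex. We use the same notation for germs at a fixed point of $g$.

A \emph{cyclic sheaf} $\cM$ on $X$ is a paracyclic object in complexes of $G$-sheaves of complex vector spaces whose shift is $\theta^*$. Tensor products and direct images are taken for each $[k]$ separately. Total complexes are formed with direct sums, and a \emph{weak equivalence} is a quasiisomorphism of total complexes.

Let $X^{(k)}$ be the space of cyclically composable $(k+1)$-tuples of arrows. The product map $X^{(k)}\to X$ is \'etale. For a $G$-sheaf $\cF$ the spaces $\Gamma_c(X^{(k)};\cF)$ form a paracyclic module with shift $(\theta^*)^{-1}$. Here we always tensor first with the c-soft resolution $\Omega^*_G|_X$ of $\Cb$. So $[k]\mapsto\Gamma_c(X^{(k)};\cM_k)$ is a complex of cyclic modules, and it defines $HC_*(X;\cM)$ and $HP_*(X;\cM)$. We need the following facts, for which see \cite{cr,gj,kr,hj}.

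\begin{enumerate}
\item[(i)] These groups have long exact sequences and are invariant under weak equivalences. If $\cM$ has no homology sheaves in degrees $<j$, then $HC_k(X;\cM)=0$ for $k<j-\dim B$. Indeed the underlying Hochschild complex computes the homology of the groupoid $X\rtimes G$ with coefficients in the total complex of $\cM$.

\item[(ii)] The space $Y$ is the space of loops of $Q\rtimes G$, and $HC_*(Y;\cM)=HC_*(X;R\pi_!\cM)$. The same holds for invariant open subsets of $Y$.

\item[(iii)] A \emph{paracomplex} is a graded $G$-sheaf $\cN$ with differentials $\hb$, $\hB$ of degrees $-1$, $+1$ such that $[\hb,\hB]=1-\theta^*$. The normalized total complex of $\Gamma_c(X^{(\bullet)};\cN)$ is a mixed complex with differentials $\hb'+\hb$ and $\theta^*\hB'+\hB$, where the primes refer to $X^{(\bullet)}$. This defines $HC_*(X;\cN)$, again with the properties (i). By the cyclic Eilenberg--Zilber theorem, a cyclic sheaf and its normalized paracomplex have the same cyclic homology and the same operator $S$. For a complex $\sM$ of cyclic vector spaces there is a natural associative product $HP_*(X;\cM)\otimes HP_*(\sM)\to HP_*(X;\cM\otimes\sM)$.
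\end{enumerate}

By $HP^*$ we mean the limit under $S$ of the linear duals of $HC_*$. All arguments below transpose to $HP^*$, and we write them for $HP_*$ only.

\subsection{}\label{algebras}
Our equivariant \emph{families of algebras} $A=(A_b)_{b\in B}$ consist of compactly supported smooth functions, or compactly supported classical pseudodifferential operators of order $\le0$, on the fibers of a $G$-submersion. We also allow matrix coefficients, fiber products and adjoining a unit. A submersion is a product near each compact subset of a fiber. So one can speak of germs of smooth sections of $A_{b_0}\widehat\otimes\cdots\widehat\otimes A_{b_k}$, supported in a fixed compact set and depending on the $b_i$ and on further parameters. This is the only structure we use. Cyclic complexes of $A\rtimes G$ are formed with these completed tensor products.

A loop $\g$ extends to a germ $g$ of a diffeomorphism of $B$, covered by an automorphism of $A$. For unital $A$, let $\cC_k(A)_\g$ be the space of germs of smooth sections of $A_{b_0}\widehat\otimes\cdots\widehat\otimes A_{b_k}$ over $B^{[k]}$, at the constant sequence. This is a cyclic sheaf. Put $\cC_B=\cC(\Cb)$. For nonunital $A$ put $\cC(A)=\ker(\cC(A^+)\to\cC_B)$. Restriction of chains to their germs along $X^{(k)}$ gives
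\begin{equation}\label{loops}
HP_*(A\rtimes G)\cong HP_*(X;\cC(A)).
\end{equation}
For unital $A$ this is the reduction to loops of \cite{bn,cr}, in whose proof the coefficients play no role. The nonunital case follows by excision for split extensions \cite{me}.

The pull-back of $A$ to $Q$ is denoted by $A_Q$. It gives a cyclic sheaf $\cC(A_Q)$ on $Y$, and $\cC_Q=\cC(\Cb_Q)$.

\subsection{}\label{holonomy}
Let $\cT$ be a $G$-sheaf of sets with nonempty stalks. Let $\cT_k$ consist, over $\g$, of the sequences $\nabla=(\nabla_i)_{i\in\Zb}$ in $\cT$ with $\nabla_{i+k+1}=\g\nabla_i$. A morphism $f$ acts by $(f_*\nabla)_l=\nabla_i$ for $f(i)\le l<f(i+1)$. The stalks of $\cT_\bullet$ are contractible simplicial sets. Hence $\Cb[\cT_\bullet]\otimes\cM\to\cM$ is a weak equivalence for every cyclic sheaf $\cM$.

Let $F\to B$ be an equivariant principal bundle, a vector bundle, or a germ of a submersion at a fixed point. Let $\cT$ be the sheaf of germs of flat connections on $F$. For $\nabla\in\cT_k$ and $b\in B^{[k]}$, let $F_{\nabla,b}$ be the set of sequences $p_i\in F_{b_i}$ such that $\nabla_i$ transports $p_i$ to $p_{i+1}$. Such a sequence is determined by any one of its terms. The \emph{holonomy} is the automorphism
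\[
\ka_{\nabla,b}:(p_i)\mapsto(gp_{i-k-1})
\]
of $F_{\nabla,b}$. For constant $b$ it is $\theta$. By flatness, reindexing is an isomorphism $F_{f_*\nabla,b}\to F_{\nabla,b\circ f}$, and it preserves the holonomy. Sending the $i$-th term of a point of $F^{[k]}$ to the horizontal sequence through it gives
\begin{equation}\label{untwist}
F^{[k]}\big|_b\cong(F_{\nabla,b})^{[k]},
\end{equation}
where the right side is twisted by $\ka_{\nabla,b}$. This is compatible with $\Lambda_\infty$.

Suppose $F$ is a principal $K$-bundle and $\phi$ is a smooth class function on $K$. Multiplication by $\phi(\ka_{\nabla,b})$ is a morphism $\Cb[\cT_\bullet]\otimes\cC(A)\to\cC(A)$. It defines a unital action of the algebra of class functions on homology. The action is natural in $A$ and compatible with pull-back of bundles and extension of the structure group. The morphism vanishes over the loops at which $\theta$ lies outside the support of $\phi$. Applying this to the groupoid $Q\rtimes G$, we see that an $o$-valued class function with compact support in $K_m$ gives a map
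\[
HP_*(A_Q\rtimes G)\to HP_*(Y_m;o\otimes\cC(A_Q)).
\]

For a vector bundle $F$, the formula $a_0\otimes\dots\otimes a_k\mapsto\tr(a_0\cdots a_k\ka_{\nabla,b})$ defines a morphism $\Cb[\cT_\bullet]\otimes\cC(\End F)\to\cC_B$. It induces the Morita isomorphism, as one sees by restricting from $F\oplus\Cb$ to the two corners.

\subsection{}\label{vanishing}
Call a cyclic sheaf or a paracomplex \emph{negligible} if for every $k$ there is an $N$ such that $S^N:HC_{k+2N}\to HC_k$ is zero. This class is closed under extensions and cones. A map with negligible cone is an isomorphism on $HP_*$ and on $HP^*$.

In the applications of the next lemma, $\partial$ and $\delta$ are the de Rham differential and the contraction with a vector field, in either order.

\begin{lemma}\label{cartan}
Let $\cN$ be a graded $G$-sheaf, nonzero in finitely many degrees, with differentials $\partial$ and $\delta$ of degrees $-1$ and $+1$. Suppose that $L=[\partial,\delta]$ generates a flow $\vp_t^*$ which commutes with $G$, $\partial$ and $\delta$, and that $\vp_1^*=\theta^*$. Put $\Av=\int_0^1\vp_t^*\,dt$. If $(\cN,\delta)$ is exact, then the paracomplex $(\cN,-\partial,\Av\delta)$ is negligible.
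\end{lemma}

\begin{proof}
Filter $\cN$ by the subsheaves $\cN_{<j}\oplus\ker(\delta|\cN_j)$, which are stable under all the operators. Each quotient has two nonzero components, and $\delta$ identifies them. With this identification $\hb=-L$ and $\hB=\Av$. Let $h_-$ be the identity, viewed as a map of degree $-1$. Let $h_+=\int_0^1(1-t)\vp_t^*\,dt$, viewed as a map of degree $+1$. Integration by parts gives $\Av-Lh_+=1$, so that
\[
[\hb+u\hB,\ h_-+uh_+]=u,
\]
where $u$ is the variable inducing $S$. The maps $h_\pm$ are equivariant, so they anticommute with $\hb'$ and $\theta^*\hB'$. Hence $S=0$ on the cyclic homology of each quotient.
\end{proof}

\begin{lemma}\label{devissage}
Let $\cM_{p,q}$ be a functor on $\Lambda_\infty\times\Lambda_\infty$ with values in uniformly bounded complexes of $G$-sheaves, such that the product of the two shifts is $\theta^*$. Its $j$-th homology $\cH_j$ in the variable $p$ is a cyclic sheaf in the variable $q$. If every $\cH_j$ is negligible, then so is the diagonal of $\cM$.
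\end{lemma}

\begin{proof}
The first claim holds because the shift acts trivially on homology. By the Dwyer--Kan theorem \cite{dk}, a paracyclic object is functorially determined by its normalized complex together with a differential of degree $+1$. Hence it has subobjects $\tau'_j\subset\tau_j$ whose normalizations are everything in degrees $>j$, zero in degrees $<j$, and consist of the boundaries, respectively the cycles, in degree $j$. The quotient $\tau'_j/\tau_{j+1}$ is acyclic. The quotient $\tau_j/\tau'_j$ is the $j$-th homology tensored with the cyclic module whose normalization is $\Cb$ in degree $j$.

Apply this in the variable $p$ and take diagonals. By Eilenberg--Zilber, $\tau_j/\tau'_j$ has the cyclic homology of $\cH_j$, shifted by $j$. So $\cM/\tau_j$ is negligible for each $j$. For fixed $k$ and large $j$, the map $HC_k(X;\cM)\to HC_k(X;\cM/\tau_j)$ is injective by (i). The lemma follows.
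\end{proof}

\section{Construction of the map $\int_m$}\label{construction}

In this section $\pi:Q\to B$ is any $G$-submersion with an invariant vertical metric. We construct $W_m$ in \ref{helices}. In \ref{definition} we state the isomorphism theorem and define the integral. The theorem is proved in \ref{coefficients}--\ref{poincare}, and the formal properties of the integral are collected in \ref{properties}.

\subsection{}\label{helices}
Near a loop, $X$ is the fixed set of $g$. Let $I$ be the ideal generated by the functions $g^*b^i-b^i$, where the $b^i$ are coordinates on $B$, and put $\cO_X=C^\infty/I$. A \emph{manifold over $X$} is a Hausdorff ringed space over $X$ glued from open subsets of $X\times\Rb^d$, with structure sheaf $C^\infty_{B\times\Rb^d}/I$. Gluing maps and morphisms are given locally by smooth maps over $B$, taken modulo $I$.

The implicit function theorem and the theorems on flows of vertical vector fields hold for these spaces. Existence follows by lifting the data to $B\times\Rb^d$. Uniqueness modulo $I$ follows from Hadamard's lemma, because the generators of $I$ do not depend on the fiber coordinates or on time.

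In particular $Q_X=X\times_BQ$ is a manifold over $X$. Its automorphism $\theta$ is the identity on $(X,\cO_X)$ and is an isometry on the fibers.

\begin{prop}\label{helix}
For every $m\ge1$ there is a $G$-manifold $W_m$ over $X$, with an equivariant fiberwise immersion $W_m\to Q_X$ and a complete invariant vertical flow $\vp_t$, such that:

a) $\vp_1=\theta$;

b) the zero set of the generator $v$ of the flow is mapped homeomorphically onto $Y_m$;

c) at $y\in Y_m$, with $\ka=d\theta_y$, the vertical tangent space of $W_m$ is $V'_\ka$, and the flow acts on it by $e^{ta(\ka)}$.

The construction commutes with base change. For an invariant open $Q'\subset Q$, the space $W_m(Q')$ is open in $W_m(Q)$. If $Q$ is a Euclidean vector bundle, then $W_m$ is the bundle of the spaces $V'_\theta$ over the $m$-admissible loops, with the flow $e^{ta(\theta)}$.
\end{prop}

\begin{proof}
Let $l$ be the fiber dimension and $F\to Q_X$ the bundle of vertical orthonormal frames. Let $\mathfrak g=\Rb^l\rtimes\mathfrak o(l)$. The Levi-Civita connection and the soldering form parallelize the fibers of $F\to X$. So each $\eta=(\eta',\eta'')\in\mathfrak g$ defines a vector field $\eta^\#$, whose flow $\Phi^t_\eta$ commutes with $G$. Let $\widetilde N$ be the space of solutions $(f,\eta)\in F\times\mathfrak g$ of
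\begin{equation}\label{helixeq}
\Phi^m_\eta(f)=\theta^mf,\qquad \|\eta''\|<\pi/m,
\end{equation}
such that the derivative of $\Phi^m_\eta(f')$ in $\eta$ is invertible for every $f'=\Phi^t_\eta(f)$, $0\le t\le m$. The norm is the operator norm. The last condition is open, and by the implicit function theorem $\widetilde N\to F$ is \'etale.

Since $\theta^m$ commutes with $\Phi_\eta$, the trajectory of $f$ extends to all times and all its points satisfy the same conditions. Thus $\vp_t(f,\eta)=(\Phi^t_\eta f,\eta)$ is a complete flow on $\widetilde N$, and $\vp_m=\theta^m$. It descends to $N=\widetilde N/O(l)$, which is \'etale over $Q_X$.

The automorphism $\varsigma=\theta\vp_{-1}$ of $N$ satisfies $\varsigma^m=1$. Averaging a chart at a fixed point makes $\varsigma$ linear. So its fixed locus $W_m$ is a manifold over $X$, and a) holds on it.

At the class of $(f,\eta)$, the image of $v$ in $Q$ has components $\eta'$ in the frame $f$. If $\eta'=0$ at a point of $W_m$, then its image $y$ is fixed by $\theta$, and $d\theta^m_y=e^{m\eta}$ in the frame $f$. So $y\in Y_m$ and $\eta=a(\ka)$.

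Conversely, let $y\in Y_m$ and $\eta=a(\ka)\in\mathfrak o(l)$. Then \eqref{helixeq} holds. For such $\eta$ we have $[\eta^\#,\zeta^\#]=[\eta,\zeta]^\#$ for all $\zeta\in\mathfrak g$. Hence the derivative of $\Phi^m_\eta$ in $\eta$ is $\int_0^me^{-t\ad\eta}dt$. It is invertible because the eigenvalues of $m\ad\eta$ have modulus less than $2\pi$. The resulting point of $N$ depends continuously on $y$, and is fixed by $\theta$ and by the flow. This proves b).

At this point differentiate \eqref{helixeq} along $w^\#$, $w\in\Rb^l$, regarding $\eta$ as a function of $f$. We get
\[
e^{-m\eta}w+\int_0^me^{-t\ad\eta}\,\dot\eta\,dt=w,
\]
whence $\dot\eta=\eta w$. So the linearization of $v$ is $a(\ka)$ and that of $\varsigma$ is $\ka e^{-a(\ka)}$. This gives c).

The claims on base change and open subsets are clear from the construction. For a vector bundle, \eqref{helixeq} says that $m\eta$ is the principal logarithm of $\theta^m$ in the group of Euclidean motions. This proves the last claim.
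\end{proof}

\subsection{}\label{definition}
Write $W=W_m$. Let $o$ be its vertical orientation sheaf, with complex coefficients. By c) this agrees on $Y_m$ with the earlier notation. Let $W_{(k)}$ be the space of pairs $(w,t)$, where $w\in W$ and $t=(t_i)_{i\in\Zb}$ is a nondecreasing real sequence with $t_{i+k+1}=t_i+1$, modulo $(w,t)\sim(\vp_sw,t-s)$. Setting $t_0=0$ identifies $W_{(k)}$ with $W\times\Delta^k$. These spaces are contravariant in $[k]$, the structure maps are proper, and the shift is $\theta$. So
\[
\cW_k=R\pi_!\bigl(o_{W_{(k)}}\bigr),
\]
computed with the Godement resolution, is a cyclic sheaf on $X$. We may truncate it so that it is uniformly bounded.

Up to quasiisomorphisms in each degree $k$, there are two maps out of $\cW$. Restriction to $Y_m\times\Delta^k$ gives $\res:\cW\to R\pi_!(o|_{Y_m})$. On the open and closed part of $W$ where the fibers have dimension $d$, the cohomology of $\cW_k$ vanishes above degree $d$. Integration of the top cohomology over the fibers of $W$ then gives a map to $\Cb[-d]$. It commutes with $\Lambda_\infty$ because the flow preserves integrals.

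\begin{thm}\label{iso}
For every family of algebras $A$, both maps
\begin{multline*}
HP_*(X;\cW\otimes\cC(A))\xrightarrow{\ \res\ }HP_*(Y_m;o\otimes\pi^{-1}\cC(A))\\
\xrightarrow{\ \pi^*\ }HP_*(Y_m;o\otimes\cC(A_Q))
\end{multline*}
are isomorphisms. The second is also an isomorphism without the factor $o$.
\end{thm}

We define
\[
\int_m:HP_*(Y_m;o\otimes\cC(A_Q))\to HP_*(A\rtimes G)
\]
as $(\pi^*\circ\res)^{-1}$, followed by $\nu_d$ times integration over the fibers of $W$. In our applications only even $d$ occur along $Y_m$, and $\nu_d=\pm(2\pi i)^{-d/2}$. The sign depends only on $d$ and on the sign conventions for total complexes. It is fixed in Proposition \ref{thom}.

In proving the theorem we may assume that $A$ is unital, since $\cC(A)$ is a direct summand of $\cC(A^+)$. The factor $o$ plays no part and is omitted.

\subsection{}\label{coefficients}
We first show that the homology sheaves of $\cC(A)$ can serve as coefficients for calculus on manifolds over $X$. Fix $j$. For an open $Z\subset X\times\Rb^d$, consider germs of sections as in $\cC_\bullet(A)$ which also depend smoothly on $z\in\Rb^d$. Let $\cH(Z)$ be the $j$-th homology sheaf of this simplicial sheaf.

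The simplicial operators preserve the variable $b_0$. So they commute with multiplication by functions of $(b_0,z)$, with substitutions $z=\psi(b_0,z')$, and with differentiation and integration in $z$. The generators of $I$ are boundaries in the simplicial ring $\cC_B$, and therefore act by zero on $\cH(Z)$. Suppose $\psi_0\equiv\psi_1$ modulo $I$, and let $\psi_t$ be the linear interpolation. The formula
\[
\psi_1^*-\psi_0^*=\sum_\mu(\psi_1-\psi_0)^\mu\int_0^1\psi_t^*\,\partial_\mu\,dt
\]
shows that the two substitutions agree on $\cH$.

Thus $\cH(Z)$ is defined for every manifold $Z$ over $X$, possibly with corners. It is an $\cO_Z$-module, hence c-soft, and it is contravariant in $Z$. The vertical forms $\cH\Omega_Z$ with these coefficients satisfy Cartan's and Stokes' formulas and the Poincar\'e lemma, because these identities hold before passing to homology. In particular $\cH\Omega_Z$ resolves the inverse image of $\cH(X)$.

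If $G$ acts on $Z$, the action of a loop is the shift of $\cC(A)$ combined with a substitution in $z$. The shift is trivial on homology. So $\theta^*$ acts on $\cH(Z)$ as the pull-back by the automorphism $\theta$ of $Z$.

\subsection{}\label{localization}
We prove that $\res$ is an isomorphism. Up to a shift, its cone is $\cW^\circ\otimes\cC(A)$, where $\cW^\circ$ is formed from $W^\circ=W\setminus Y_m$. By Lemma \ref{devissage} it suffices to show that $\cW^\circ\otimes\cH(X)$ is negligible. By the projection formula and the Poincar\'e lemma, this is equivalent to the cyclic sheaf $[k]\mapsto\pi_!\cH\Omega_{W^\circ_{(k)}}$.

Let $\iota$ denote contraction with $v$. Integration over $\Delta^k$, with the usual Koszul signs, is a map from the normalization of this cyclic sheaf to the paracomplex
\begin{equation}\label{model1}
(\pi_!\cH\Omega_{W^\circ},\ d,\ -\Av\iota),
\end{equation}
in which $i$-forms have degree $-i$. Compatibility with $\hb$ is Stokes' formula. The $k+1$ terms of $\hB$ are the pull-backs by the maps
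\[
(w;t_1,\dots,t_{k+1})\mapsto(\vp_{t_i}w;\ t_{i+1}-t_i,\dots,t_{k+1}-t_i,\ 1+t_1-t_i,\dots,1+t_{i-1}-t_i).
\]
The corresponding maps $\Delta^{k+1}\to[0,1]\times\Delta^k$ triangulate the prism, and this gives compatibility with $\hB$. The map to \eqref{model1} is a quasiisomorphism. Indeed the de Rham cohomology of $W^\circ\times\Delta^k$ is a constant simplicial object, so the inclusion of the part $k=0$ is a quasiisomorphism, and integration is a left inverse to it.

On $W^\circ$ the differential $\iota$ is exact, a contraction being exterior multiplication by $v^\flat/|v|^2$. So \eqref{model1} is negligible by Lemma \ref{cartan}, with $\partial=-d$ and $\delta=-\iota$.

\subsection{}\label{poincare}
We now prove that $\pi^*$ is an isomorphism, working with sheaves on $Y_m$. Apply \ref{holonomy} to the germs of $Q\to B$. Let $\cM_{p,q}$ be the direct sum, over $\nabla\in\cT_p$, of the germs of sections of $A_{b_0}\widehat\otimes\cdots\widehat\otimes A_{b_p}$ on
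\[
\{(b,z)\mid b\in B^{[p]},\ z\in(Q_{\nabla,b})^{[q]}\}.
\]
This is a functor on $\Lambda_\infty\times\Lambda_\infty$, and the product of its shifts is $\theta^*$. By \eqref{untwist} its diagonal is $\Cb[\cT_\bullet]\otimes\cC(A_Q)$. The sections independent of $z$ form a subfunctor with diagonal $\Cb[\cT_\bullet]\otimes\pi^{-1}\cC(A)$.

Identify $Q_{\nabla,b}$ with $Q_{b_0}$. As a simplicial object in $p$, the sheaf $\cM_{\bullet,q}$ is then the product of $\Cb[\cT_\bullet]$ with the object defining $\cH(Q_X^{[q]})$. So its $j$-th homology is $\cH(Q_X^{[q]})$, restricted to $Y_m$. To find the operators in $q$ on a stalk of this homology, we may restrict to one vertex of $\cT_\bullet$ and its degeneracies. There the holonomy depends only on $b_0$ and is congruent to $\theta$ modulo $I$. So these operators are the pull-backs by the structure maps of $Q_X^{[\bullet]}$, twisted by $\theta$.

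By Lemma \ref{devissage} it remains to show that the inclusion $\pi^{-1}\cH(X)\to\cH(Q_X^{[\bullet]})$ has negligible cone on $Y_m$. Consider the iterated integral
\begin{equation}\label{chen}
\varrho(a_0\otimes\dots\otimes a_q)=\int\limits_{0\le t_1\le\dots\le t_q\le1}a_0\ \vp_{t_1}^*da_1\wedge\dots\wedge\vp_{t_q}^*da_q\ dt,
\end{equation}
where the $a_i$ are pulled back to $W$. It consists of differentiation, substitution and integration, so it is defined on all of $\cH(Q_X^{[q]})$. It is defined on germs because the flow fixes $Y_m$.

Contracting \eqref{chen} with $v$ produces derivatives in the $t_i$, and integrating them gives $\iota\varrho=-\varrho\hb$. The form $\Av d\varrho$ is an integral over $0\le t_0\le1$, $t_0\le t_1\le\dots\le t_q\le t_0+1$. Dividing this region according to which $t_i$ exceed $1$, and using $\vp_1=\theta$, gives $\Av d\varrho=\varrho\hB$. So $\varrho$ is a map to the paracomplex
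\begin{equation}\label{model2}
(\cH\Omega_W|_{Y_m},\ -\iota,\ \Av d),
\end{equation}
in which $i$-forms now have degree $+i$.

\begin{lemma}\label{hkr}
The map $\varrho$ is a quasiisomorphism.
\end{lemma}

\begin{proof}
Near $y\in Y_m$ choose fiber coordinates $z=(z',z'')$ on $Q_X$ in which $W=\{z''=0\}$. Consider the Koszul complex $\cH(Q_X)\otimes\Lambda[\zeta]$, with differential $\zeta_\mu\mapsto z_\mu-\theta^*z_\mu$. Antisymmetrization,
\[
a\,\zeta_{\mu_1}\cdots\zeta_{\mu_q}\mapsto\sum_\sigma\operatorname{sgn}(\sigma)\,a\otimes z_{\mu_{\sigma(1)}}\otimes\dots\otimes z_{\mu_{\sigma(q)}},
\]
is a homotopy equivalence from it to the normalized Hochschild complex. This is the comparison of the Koszul and bar resolutions of the diagonal \cite{cn85}, restricted to the graph of $\theta$. The inverse and the homotopies are built from derivatives and integrals along segments, so they apply with coefficients in $\cH$.

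The functions $z''-\theta^*z''$ vanish on $W$. Together with $z'$ they form a coordinate system, since $1-d\theta_y$ is invertible on the normal space. So restricting to $W$ and setting $\zeta''=0$ is a quasiisomorphism onto $\cH(W)\otimes\Lambda[\zeta']$.

The composite of antisymmetrization with $\varrho$ is this map followed by $\zeta'_\mu\mapsto\Av dz'_\mu$. By Proposition \ref{helix}~c), $\Av$ acts on the cotangent space of $W$ at $y$ as the transpose of $\int_0^1e^{ta(\ka)}dt$, which is invertible. So the forms $\Av dz'_\mu$ are a basis near $y$, and the last map is an isomorphism.
\end{proof}

The map $\varrho$ is the identity on $\pi^{-1}\cH(X)$. The quotient of \eqref{model2} by this subsheaf is exact for $d$, by the Poincar\'e lemma. It is therefore negligible by Lemma \ref{cartan}, with $\partial=\iota$ and $\delta=d$. This completes the proof of Theorem \ref{iso}.

\subsection{}\label{properties}
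Let $\phi$ be an $o$-valued class function with compact support in $K_m$, as in \ref{holonomy}. We obtain a map $\int_m\phi:HP_*(A_Q\rtimes G)\to HP_*(A\rtimes G)$.

\begin{prop}\label{formal}
a) The map $\int_m\phi$ is natural in $A$. It commutes with extension by zero from invariant open subsets of $Q$ and of $B$.

b) Let $Z\to B$ be a $G$-submersion and $A_b=\Cc(Z_b)$. Then $\int_m\phi$ with coefficients in $A$ equals $\int_m\phi$ for the submersion $Z\times_BQ\to Z$ and the groupoid $Z\rtimes G$.

c) The map $\int_m$ does not depend on the invariant metric used to construct $W_m$.
\end{prop}

\begin{proof}
a) Each map in the definition has these properties.

b) Let $p$ be the projection from the loops of $Z\rtimes G$ to $X$. Taking germs gives a map $\cC(A)\to p_!\cC_Z$, and a similar map over $Y$. They are compatible with \eqref{loops}, with $\phi$ and with $\pi^*$. The space of helices of $Z\times_BQ\to Z$ is the pull-back of $W$. By proper base change its cyclic sheaf is $p^{-1}\cW$, and $Rp_!(p^{-1}\cW\otimes\cC_Z)\simeq\cW\otimes p_!\cC_Z$. This identification respects restriction and integration.

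c) The set $Y_m$ and the sheaf $o$ on it do not depend on the metric. Join two metrics linearly. The helices of this family form a manifold over $X\times[0,1]$, which we regard as a manifold with boundary over $X$. Its cyclic sheaf restricts to those of the two ends, compatibly with the maps to $R\pi_!(o|_{Y_m})$ and to $\Cb[-d]$. The argument of \ref{localization} applies to it unchanged. So the two integrals agree.
\end{proof}

\section{The Thom class of a vector bundle}\label{linear}

In this section we compute $\int_m$ for vector bundles. In \ref{universal} we introduce cycles which depend only on the structure group, and in \ref{thomclass} we find among them the one with integral $1$.

\subsection{}\label{universal}
Let $(K,V)$ be one of the pairs $(U(n),\Cb^n)$, $(K_\cE,\Rb^n)$ or $(K_\cE,\Rb^n\oplus\Rb^n)$. In each case $\det(1-\ka)\ne0$ on a dense subset of $K$. Moreover $e^{ta(\ka)}$ comes from a one-parameter subgroup of the centralizer of $\ka$. So this flow acts trivially on $K$-invariant families parametrized by $\ka\in K_m$.

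Over $\ka\in K_m$ form the spaces $V^{[k]}$ twisted by $\ka$. Let $Z^0_k\subset K_m\times V^{[k]}$ be the set of constant sequences. Let $\ell$ be an equivariant flat line bundle on $K_m$ such that $\ka$ acts trivially on $\ell_\ka$, for example $o$. Denote by $\sC(V;\ell)_k$ the space of $K$-invariant germs along $Z^0_k$ of smooth $\ell$-valued functions, with support proper over $K_m$. By invariance the shift is trivial, so $\sC(V;\ell)$ is a cyclic module. Evaluation at the origin gives
\[
\ev_0:HP_0(\sC(V;\ell))\to C^\infty(K_m;\ell)^K.
\]

Let $E\to B$ be the bundle with fiber $V$ associated with an equivariant principal $K$-bundle. Let $X_m$ be the set of loops which are $m$-admissible on $E$. Evaluating an invariant family at the holonomy and using \eqref{untwist}, we obtain over $X_m$ a morphism
\begin{equation}\label{mult}
\Cb[\cT_\bullet]\otimes\cC_B\otimes\sC(V;\ell)\to\pi_!(\ell\otimes\cC_E).
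\end{equation}
It defines a product
\[
HP_*(X_m;\cC_B)\otimes HP_0(\sC(V;\ell))\to HP_*(Y_m;\ell\otimes\cC_E),
\]
which is bilinear over class functions.

Represent a class $\beta\in K^0_K(V)$ by two invariant smooth idempotents $e_1,e_0$, with values in the endomorphisms of a representation, such that $e_0$ is constant and $e_1-e_0$ has compact support. The homomorphisms $f\mapsto fe_1$ and $f\mapsto fe_0$, followed by the trace of \ref{holonomy}, have a difference
\[
\ch(\beta):HP_*(\Cc(G))\to HP_*(\Cc(E)\rtimes G).
\]
The same formulas applied to the generator of $HP_0(\Cb)$ give a class $\ch(\beta)\in HP_0(\sC(V;\Cb))$. Over $X_m$, the map $\ch(\beta)$ is the product with this class. Its image under $\ev_0$ is the character of $\beta|_0$.

\subsection{}\label{thomclass}
The next proposition also fixes the sign of $\nu_d$.

\begin{prop}\label{thom}
a) The map $\ev_0$ is injective.

b) For one choice of the signs of the $\nu_d$, the same for all $(K,V)$, there is a class $U\in HP_0(\sC(V;o))$ such that $\ev_0U=\Eul_m$ and
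\[
\int_m\alpha\cdot U=\alpha
\]
for all $G$, all $E$ and all $\alpha\in HP_*(X_m;\cC_B)$. On the right $\alpha$ is extended by zero to $X$.
\end{prop}

\begin{proof}
a) Apply Lemma \ref{hkr} with the manifold $K_m$ in place of $X$, scalar coefficients, and $W=V'$. Take properly supported sections and $K$-invariants; both operations are exact here. Since $\iota$ is exact away from the zeros of $v$, germs of forms along the zeros may be replaced by the space $\Omega_c(V';\ell)$ of all vertical forms with support proper over $K_m$. On invariant forms $\Av=1$. So $HP_*(\sC(V;\ell))$ is the cohomology of $(\Omega_c(V';\ell)^K,d-\iota)$.

Integration over $V'$ identifies this cohomology with $C^\infty(K_m;\ell\otimes o)^K$. Indeed it is onto, and its kernel is exact for $d$ and hence for $d-\iota$. Where $\det(1-\ka)\ne0$, the origin is the only zero of $v$. There the Berline--Vergne localization formula \cite[Ch.~7]{bgv} gives, for a closed form $\omega$,
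\begin{equation}\label{bv}
\ev_0\omega=\pm\prod_j\frac{\vt_j}{2\pi}\int_{V'_\ka}\omega .
\end{equation}
These $\ka$ are dense, and a) follows.

b) Let $Z_k\subset K_m\times V^{[k]}$ be the image of $V'_{(k)}$ under $(w,t)\mapsto(e^{t_ia(\ka)}w)_i$. This map is proper. Since $\|a(\ka)\|<\pi$, its fibers are points or simplices, so it induces an isomorphism in cohomology with proper supports. Let $\sM_k$ be the complex of invariant germs along $Z_k$ of smooth families of $o$-valued forms on $V^{[k]}$, with support proper over $K_m$. By the Poincar\'e lemma and averaging, its only cohomology is $C^\infty(K_m)^K$, in degree $d=\dim V'$. (We treat each value of $d$ separately.) Let $U'\in HP_0(\sM)$ correspond to the function $1$. Restricting to $Z^0_k$ and taking forms of degree zero gives a map $\sM\to\sC(V;o)$. Let $U''$ be the image of $U'$.

The morphism \eqref{mult} extends to $\sM$. Its target is then the direct image of the $o$-valued vertical de Rham complex of $E^{[k]}\to B^{[k]}$, restricted to the image of $W_{(k)}$. This target is a resolution of $\cW\otimes\cC_B$. In this resolution $\pi^*\circ\res$ is restriction to the constant sequences followed by taking forms of degree zero. Integration over $W$ is the identification of the only cohomology sheaf with $\cC_B$. Hence $\alpha\cdot U'$ is mapped to $\alpha\cdot U''$ by $\pi^*\circ\res$, and to $\alpha$ by integration. So $\int_m\alpha\cdot U''=\nu_d\,\alpha$.

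To compute $\ev_0U''$, pull back to $V'_{(k)}$ and integrate over $\Delta^k$, as in \ref{localization}. This maps $\sM$ to $(\Omega_c(V';o)^K,d,-\iota)$ and commutes with $\ev_0$. It takes $U'$ to a closed form with integral $1$. By \eqref{bv} and continuity, $\ev_0U''=\pm(2\pi i)^{-d/2}\Eul_m$, with a sign depending only on $d$. We define $\nu_d$ to be this constant and put $U=U''/\nu_d$.
\end{proof}

\section{The index map and the fixed point formula}\label{index}

In \ref{analytic} we express the bivariant character through an index map which is a difference of two homomorphisms. In \ref{diagonal} we compute this map and prove Theorem \ref{mainthm}. In \ref{finite} we rewrite the result in characteristic classes for loops acting with finite order.

\subsection{}\label{analytic}
Let $\Psi_b$ be the algebra of compactly supported classical pseudodifferential operators of order $\le0$ on $P_b\sqcup\{\mathrm{pt}\}$. They act on $\cE\oplus\Cb$ over $P_b$ and on $\Cb$ over the extra point. The projection onto the extra point gives an equivariant homomorphism $\epsilon:\Cb\to\Psi^{-\infty}$.

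By an invariant elliptic family we mean a properly supported invariant family $D:\cE^+\to\cE^-$ of order zero, with a properly supported invariant parametrix $D'$. Put $S_0=1-D'D$, $S_1=1-DD'$ and
\[
U_D=\begin{bmatrix}S_0&-(1+S_0)D'\\ D&S_1\end{bmatrix},
\]
extended by $1$ on the other summands. This operator is invertible. Let $e_\pm$ be the projections onto $\cE^\pm$. The homomorphisms $f\mapsto U_Dfe_+U_D^{-1}$ and $f\mapsto fe_-$ agree modulo $\Psi^{-1}$. Their difference is a map to relative homology,
\[
c(D):HP_*(\Cc(P)\rtimes G)\to HP_*(\Psi\rtimes G,\Psi^{-1}\rtimes G).
\]

For a Dirac family on complete fibers one uses $\chi(D)^+$. Here $\chi$ is odd, $\widehat\chi$ has compact support, and $\chi-\operatorname{sgn}$ decreases rapidly. Lowering the order of $D$ continuously by the same functional calculus is a homotopy from the quasihomomorphism which \cite{gor} attaches to $D^+$ to the one above.

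By Goodwillie's theorem \cite{goo}, the relative homology is computed by chains of arbitrarily negative total order. The character $\Ch(D)$ is $c(D)$ followed by the operator trace on such chains \cite{ni91,gor}. The trace is a left inverse to $\epsilon_*$. We prove the sharper statement that \emph{$c(D)$ is $\epsilon_*$ applied to the fixed point expression in Theorem \ref{mainthm}}. This does not mention the trace, and it is the meaning of the theorem when $\pi$ is not a fibration. It also avoids a question of regularity. For operators of finite order the trace is only finitely differentiable in the parameters, whereas the fixed point expression is always a class of smooth chains.

Let $\overline M$ be the fiberwise radial compactification of $M$. Let $\wPsi_b$ be the algebra of pairs $(R,h)$, where $R\in\Psi_b$ and $h\in\Cc(\overline M_b;\End(\cE\oplus\Cb))$ equals the principal symbol of $R$ on the boundary. For $h\in\Cc(M_b;\End(\cE\oplus\Cb))$ let $h_0$ be its restriction to the zero section, and put
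\[
j(h)=(0,h),\qquad j'(h)=(h_0,h_0).
\]
Identifying matrix and scalar functions by Morita invariance, we set
\[
\Ind=j'_*-j_*:HP_*(\Cc(M)\rtimes G)\to HP_*(\wPsi\rtimes G).
\]
The space $\overline M$ retracts equivariantly onto $P$, and functions on $P$ lift to $\wPsi$. So the projection $(R,h)\mapsto h$ is split surjective on homology, and it annihilates the image of $\Ind$. Thus $HP_*(\wPsi\rtimes G,\Psi^{-1}\rtimes G)$ is a direct summand of $HP_*(\wPsi\rtimes G)$ which contains the images of $\Ind$ and $\epsilon_*$. The projection $(R,h)\mapsto R$ maps it to the target of $c(D)$.

Choose a smooth function $\omega$ of $|\xi|$ which is $0$ near $0$ and $\pi/2$ for $|\xi|\ge1/2$. Put
\[
w=\begin{bmatrix}\cos\omega&-\sigma_D^{-1}\sin\omega\\ \sigma_D\sin\omega&\cos\omega\end{bmatrix},\qquad e_\sigma=we_+w^{-1}.
\]
The pair $(e_\sigma,e_-)$ represents the symbol class. As in \ref{universal} it defines the map
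\[
\ch(\sigma_D):HP_*(\Cc(P)\rtimes G)\to HP_*(\Cc(M)\rtimes G).
\]

\begin{lemma}\label{symbol}
The projection to $\Psi$ takes $\Ind\circ\ch(\sigma_D)$ to $c(D)$.
\end{lemma}

\begin{proof}
Extend $j$ and $j'$ to matrix functions $h$ on $P$ by $h\mapsto(h,h)$. They then agree on $fe_-$. So $\Ind\circ\ch(\sigma_D)$ is the difference of the maps induced by
\[
j'(fe_\sigma)=(fe_+,fe_+)\quad\text{and}\quad j(fe_\sigma)=(fe_-,fe_\sigma).
\]
Conjugation by the invariant invertible multiplier $(U_D,w)$ does not change the map on homology. It replaces the first homomorphism by $f\mapsto(U_Dfe_+U_D^{-1},fe_\sigma)$. The two homomorphisms now agree modulo $\Psi^{-1}$, and they project to those defining $c(D)$.
\end{proof}

The only analytic input we need is Bott periodicity. Let $\Db\subset\Rb^n$ be the open unit ball. Let $\beta=[e_1]-[e_0]\in K^0_{U(n)}(\Cb^n)$ be the Bott class, with $e_1-e_0$ supported in the open unit ball. Its character at the origin is $\det_\Cb(1-\ka)$. Regard $\beta$ as an $O(n)$-equivariant class on $T^*\Db$.

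The computation in Lemma \ref{symbol} shows that in $K$-theory $j'_*-j_*$ is the analytic index. The analytic index of $\beta$ is the trivial representation of $O(n)$; this is the normalization axiom of \cite{as}. The scalar algebra $\wPsi(\Db)$ is stable under holomorphic functional calculus in its $C^*$-closure. Hence
\begin{equation}\label{bott}
[j'e_1]=[je_1]+[\epsilon(1)]
\end{equation}
in its algebraic equivariant $K_0$. In other words, after stabilization the two sides are conjugate by an $O(n)$-invariant matrix over $\wPsi(\Db)^+$.

\subsection{}\label{diagonal}
Put $\Theta=\sum_m\int_m\phi_m\Td_m$ for $Q=M$. In the Dirac case put $\Theta=\sum_m\int_m\phi_m\AS_m$ for $Q=P$. In view of Lemma \ref{symbol}, Theorem \ref{mainthm} is a consequence of the following result.

\begin{thm}\label{indthm}
For $Q=M$ we have $\Ind=\epsilon_*\circ\Theta$. For $Q=P$ and $D$ of Dirac type we have $\Ind\circ\ch(\sigma_D)=\epsilon_*\circ\Theta$.
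\end{thm}

\begin{proof}
For $y=(p,\eta)\in M$ and $\zeta=(x,\xi)\in T_p\oplus T_p^*$ with $x$ small, let $\chi_y(\zeta)\in M$ be the image of $(x,\eta+\xi)$ under the cotangent lift of $\exp_p$. Then $\chi_y(0)=y$, and the differential at $0$ is our identification of $T\oplus T^*$ with $TM/B$.

\emph{Step 1: the choice of a radius.} There need not be an invariant smooth positive function below the injectivity radius, so we make the radius a coordinate $\rho$ on the base. Replace $G$, $B$, $P$ by their products with $\Rb_+$. By the second isomorphism of Theorem \ref{iso}, applied to the projections with fiber $\Rb_+$, this shifts all the homology groups by one. The shift is induced by including the sections independent of $\rho$, so it commutes with all maps in the statement. It is therefore enough to prove the theorem for the new groupoid.

For $0\le t\le1$ consider the map
\begin{equation}\label{tube}
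(y,\zeta)\mapsto\bigl(\chi_y((1-t)\zeta),\ \chi_y(-t\zeta)\bigr)
\end{equation}
from $TQ/B$ to $Q\times_BQ$, where for $Q=P$ one reads $\exp$ for $\chi$. It is a local diffeomorphism along the zero section. Let $Q^+$ be the interior of the set of $(y,\rho)$ with the following properties, where $p\in P$ is the point under $y$:
\begin{itemize}
\item $\exp_p$ is an open embedding on the $\rho$-ball;
\item $\dist(y,\chi_y(\zeta))\le2|\zeta|$ for $|\zeta|<\rho$;
\item for all $t$, the map \eqref{tube} is a fiberwise open embedding on the set of $(y',\zeta)$ with $\dist(y,y')<5\rho$ and $|\zeta|<\rho$.
\end{itemize}
The set $Q^+$ is invariant and meets each line $\{y\}\times\Rb_+$ in an interval $(0,\rho_0)$, $\rho_0>0$. By Theorem \ref{iso} again, extension by zero from $Q^+$ to $Q\times\Rb_+$ is an isomorphism on homology. So we need only check the identities on $\alpha\in HP_*(\Cc(Q^+)\rtimes G)$.

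On the set where $(y,\rho)\in Q^+$ and $|\zeta|<\rho$, two points with the same $\rho$ and the same image under \eqref{tube} have base points less than $4\rho$ apart. So \eqref{tube} is an open embedding there. From now on we omit the coordinate $\rho$ from the notation.

\emph{Step 2: integrating the Bott class in two ways.} Let $E\to Q^+$ be the pull-back of $T\otimes\Cb$, and let $E_1$ be its open unit ball bundle. Define an equivariant open embedding $J:E_1\to M\times_BQ$ and a class $z$ by
\[
J(y,x,\xi)=\bigl(\chi_{(p,0)}(\rho x,\xi/\rho),\ y\bigr),\qquad z=J_*\ch(\beta)\alpha .
\]
Let $A_b=\Cc(M_b)$, so that $z\in HP_*(A_Q\rtimes G)$.

The first component of $J$ is the cotangent lift of the embedding $x\mapsto\exp_p(\rho x)$ of the unit ball of $T_p$. These embeddings give an equivariant homomorphism, over $Q^+$, from the family associated with $\wPsi(\Db)$ and the frame bundle of $T$ to the family $\wPsi_Q$. It commutes with $j$, $j'$ and $\epsilon$. The conjugation in \eqref{bott} is $O(n)$-invariant, so it passes to the associated family. Therefore
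\[
(j'_*-j_*)z=\epsilon_*\alpha\quad\text{in }HP_*(\wPsi_Q\rtimes G).
\]
Apply $\Theta$. By Proposition \ref{formal}~a) it commutes with $j$, $j'$ and $\epsilon$, and we get
\begin{equation}\label{fubini}
\Ind(\Theta z)=\epsilon_*\Theta\alpha .
\end{equation}
By Proposition \ref{formal}~b), $\Theta z$ may be computed for the first projection $M\times_BQ\to M$ and the groupoid $M\rtimes G$. It remains to show that $\Theta z=\alpha$ for $Q=M$, and that $\Theta z=\ch(\sigma_D)\alpha$ for $Q=P$.

\emph{Step 3: the case $Q=M$.} By homotopy invariance, $z$ does not change under a smooth isotopy of equivariant open embeddings. Deform $J$ through
\[
\bigl(\chi_{(p,t\eta)}(\rho x,\rho^{2t-1}\xi),\ y\bigr)\quad\text{and then}\quad\bigl(\chi_y((1-t)\rho\zeta),\ \chi_y(-t\rho\zeta)\bigr),
\]
with $0\le t\le1$ in both. We arrive at $(y,\chi_y(-\rho\zeta))$, which is an open embedding over the first factor. So $\Theta z$ may be computed on $E_1\to Q^+$, with the induced metric and principal bundle.

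Radial parallel transport identifies that bundle equivariantly with a pull-back from $Q^+$. This identification is compatible with the orientation lines $o$. At the origin the differential of the embedding is the scalar $-\rho$, which preserves the orientation of even-dimensional spaces, and the fixed sets in the balls are connected. By Proposition \ref{formal}~c) and a), we may use the flat metric and extend by zero to $E$.

The classes $\Td_m\ch(\beta)$ and $U$ both have the value $\Eul_m$ at the origin. By Proposition \ref{thom} they are equal, and
\[
\Theta z=\sum_m\int_m(\phi_m\alpha)\cdot U=\sum_m\phi_m\alpha=\alpha .
\]

\emph{Step 4: the case $Q=P$.} Deform $J$ through
\[
\bigl(\chi_{(p,0)}((1-t)\rho x,\rho^{t-1}\xi),\ \exp_p(-t\rho x)\bigr),\qquad 0\le t\le1.
\]
These maps are open embeddings, because they cover \eqref{tube} and are linear isomorphisms in $\xi$. We arrive at $((p,\xi),\exp_p(-\rho x))$. As in Step 3, $\Theta z$ is then the value of $\Theta$ on $\ch(\beta)\alpha$ for the Euclidean vector bundle $T\oplus T^*\to T^*=M$.

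The symbol $\sigma_D$ is Clifford multiplication, so it is associated with a class $\sigma\in K^0_{K_\cE}(\Rb^n)$. In $HP_0(\sC(\Rb^n\oplus\Rb^n;o))$, with $o$ taken for the first summand, we have
\[
\AS_m\ch(\beta)=\ch(\sigma)\cdot U,
\]
where $U$ depends on $x$ and $\sigma$ on $\xi$. Indeed by \eqref{as} both sides have the value $\Eul_m(\ka)\Str(\ka|\cE)$ at the origin, and Proposition \ref{thom}~a) applies. Proposition \ref{thom}~b), for the groupoid $M\rtimes G$, now gives
\[
\Theta z=\sum_m\phi_m\ch(\sigma_D)\alpha=\ch(\sigma_D)\alpha .
\]
Together with \eqref{fubini} this proves the theorem.
\end{proof}

\subsection{}\label{finite}
Suppose that over an invariant open set $X'\subset X$ we have $\theta^m=1$ on $P_X$ and on $\cE$. An example is the set of loops with $\g^m=1$. Choose $\phi_m=1$ near $\{\ka\mid\ka^m=1\}$. Over $X'$ the fixed set $Y$ is then a manifold over $X$, open and closed in $W_m$. So $\int_m$ is $\nu_d$ times ordinary integration over the fixed point manifolds $P_b^\g$.

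Here class functions act as the usual characteristic classes. Consider first a Hermitian line bundle $L$ on which $\theta$ acts by a root of unity $\lambda$, $\lambda^m=1$. Let $x(L)$ be the operator given by the class function $\log(\ka/\lambda)$, defined near $\lambda$. Apply Proposition \ref{thom} to $L^m$ and restrict to the zero section. This shows that $m\,x(L)$ is $\nu_2^{-1}$ times the product with the equivariant Euler class of $L^m$. So $x(L)$ is the Chern root of $L$, normalized by $\pm2\pi i$.

The operator $x(L)$ is nilpotent. Indeed $\log(\ka/\lambda)$ lies in the kernel $\mathcal J$ of $\cC_P\to\cO_Y$, and $\mathcal J^{\otimes N}\otimes\cC_P$ has no homology below degree $N$. So up to weak equivalence $x(L)^N$ factors through the truncation $\tau_N\cC_P$ from the proof of Lemma \ref{devissage}. By the Koszul model this truncation is acyclic for $N>\dim P$.

For a connected structure group, pass to the flag bundle. Pull-back is injective by Theorem \ref{iso}, since the fixed sets in the flag manifolds are closed manifolds of positive Euler characteristic. Taylor's formula on the maximal torus now shows that a class function acts by its Taylor expansion in the Chern roots.

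Let the normal bundle of $P^\g$ have rotation angles $\vt_j$ and roots $x_j$. Over $X'$, formula \eqref{as} and Theorem \ref{mainthm}~b) become
\[
\Ch(D)\,\alpha=\nu_d\int_{P^\g}\frac{\widehat A(TP^\g/B)\,\Ch_\g(\cE/\cS)}{\prod_j2\sinh\frac12(x_j+i\vt_j)}\cap\alpha .
\]
Take in particular $X'=B$ and $m=1$. The periodic cyclic cohomology of this component is identified with $H^*_\tau(B_G)$ by Connes' map $\Phi$ \cite{bn,cr}, and the transpose of integration along the fibers is the pull-back. Up to the normalization of $\Phi$, we obtain the formula of \cite{gor} quoted at the beginning of the paper.

\begin{rem}
The first identity of Theorem \ref{indthm} holds on all of $HP_*(\Cc(M)\rtimes G)$, not only on classes coming from invariant symbols. The connecting map of the pseudodifferential extension is the composite of $\Ind$ with the connecting map of the pair $(\overline M,\partial\overline M)$. So for \'etale groupoids preserving a vertical metric, the theorem also computes the map studied in \cite{pe14,pe16}, with no localization or nondegeneracy hypothesis.
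\end{rem}

\end{document}
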